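\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q^{n+1}_1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Conformally Homogeneous Hypersurfaces\\ in Lorentzian Space Forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypersurface of a Lorentzian space form is conformally homogeneous if it is an open part of an orbit of a group of conformal transformations. We classify all spacelike and all timelike hypersurfaces of this kind, in every dimension $n\ge2$, up to local conformal equivalence. The spacelike ones have at most three distinct principal curvatures. The timelike ones include families built from trigonometric polynomials, and can have $n-2$ or more distinct real principal curvatures.
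\end{abstract}

\section{Introduction}

Let $V=\R^{n+3}_2$, $n\ge2$, carry a scalar product $\ip{\,}{\,}$ of index two. Its projective light cone $\Q$ is the common conformal compactification of the Minkowski, de Sitter and anti-de Sitter spaces of dimension $n+1$, and $\mathrm O(n+1,2)$ acts on it conformally. A connected hypersurface $M\subset\Q$ is \emph{nondegenerate} if it is spacelike or timelike. It is \emph{conformally homogeneous} if it is an open part of an orbit of a connected Lie subgroup of $\mathrm O(n+1,2)$.

Apart from the totally umbilical hypersurfaces, the simplest examples come from orthogonal splittings of $V$. In the examples, $E$ is a nonzero Euclidean space.

\begin{Example}\label{exA}
The following conditions on a null vector of $V$ define hypersurfaces of $\Q$.
\begin{itemize}
\item[(A1)] $V=V_1\oplus V_2\oplus V_3$ and $\ip{y_i}{y_i}=c_i$, where $c_i\ne0$ and $c_1+c_2+c_3=0$.
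\item[(A2)] $V=V_0\oplus E$, $\ip{y_0}{y_0}=-1$ and $y_E\in N$, where $N$ is an isometrically homogeneous hypersurface of the unit sphere of $E$.
\item[(A3)] $V=\mathbb C^{p+1}_1\oplus E$, $p\ge2$, and $|-z_0^2+z_1^2+\dots+z_p^2|=c|y_E|^2$, where $c>1$.
\item[(A4)] $V=V_0\oplus E$ and $\tr S^3=c|y_E|^3$, $y_E\neq0$, $c\in\R$. Here $V_0$ is the space of traceless self-adjoint endomorphisms $S$ of $\R^3_1$, with $\ip SS=\tr S^2$.
\end{itemize}
\end{Example}

The hypersurfaces $N$ in (A2) are known by \cite{HL}. We call a hypersurface $N_0\subset E$ a \emph{linear orbit} if it is an orbit of a connected subgroup of $\R^+\times\mathrm{SO}(E)$. It is then a point of a line, a sphere, a logarithmic spiral, or the cone over one of the hypersurfaces $N$ (Lemma \ref{euclid}).

For the other examples put $m=n-1$. For $\kappa\in\{-1,0,1\}$ let $W_\kappa$ be $\R^2\times\R^m$ with the conformally flat metric
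\[
g_\kappa=2\,du\,dv-\kappa|x|^2du^2+|dx|^2 .
\]
Thus $W_0$ is the Minkowski space $\R^{n+1}_1$.

\begin{Example}\label{exB}
Put $\xi=x_1-u^2/2$ and $\eta=v+ux_1-u^3/3$. In $W_0$ consider:
\begin{itemize}
\item[(B1)] the cylinders $\R^j_1\times N_0$, $j\ge1$, over a linear orbit;
\item[(B2)] $2uv+x_1^2+\dots+x_p^2=\varphi(u)$, $u>0$, where $0\le p\le m$ and $\varphi=\pm u^c$ with $c\ne1$, or $\varphi=\pm u\log u$;
\item[(B3)] $\eta=c|\xi|^{3/2}$, either on $\xi>0$, or on $\xi<0$ with $c^2\ne8/9$;
\item[(B4)] $\xi=0$, and $\xi=c\,(x_2^2+\dots+x_p^2)^{1/2}\neq0$, where $2\le p\le m$.
\end{itemize}
\end{Example}

Let $\T_d$ be the space of homogeneous polynomials of degree $d$ in $\cos t$ and $\sin t$. In the last two examples a vector $x\in\R^m$ is regarded as a function of $t$, and is evaluated at $t=u$.

\begin{Example}\label{exC}
Let $E=\bigoplus_{d\ge0}E_d$ be an orthogonal sum, with $E=E_0$ if $\kappa\ne1$. Let $N_0\subset E$ be a linear orbit of a Lie algebra $\mathfrak l\subset\R\oplus\bigoplus_d\so(E_d)$. Let $A=\delta+\Omega\in\R\oplus\bigoplus_d\so(E_d)$ commute with $\mathfrak l$. Give $\mathcal P=\bigoplus_d\T_d\otimes E_d$ any inner product for which $\Omega-d/dt$ and the rotation parts of $\mathfrak l$ are skew. Put $\R^m=\mathcal P\oplus\R^r$, and write $x(u)\in E$ for the value at $u$ of the $\mathcal P$-component of $x$. The \emph{moving cylinders} in $W_\kappa$ are:
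\begin{itemize}
\item[(C1)] $x(u)\in e^{uA}N_0$;
\item[(C2)] for $E=E_d=\R$, $x(u)=u$ if $\kappa=1$ and $d$ is odd, and $x(u)=ue^u$ if $\kappa=-1$.
\end{itemize}
\end{Example}

\begin{Example}\label{exD}
Let $\R^m=\T_d\otimes E$ with $x\cdot y=\frac1\pi\int_0^\pi\ip{x(t)}{y(t)}\,dt$. For $c\in\R$ define symmetric operators $Q_u$ on $\R^m$ by
\begin{equation}\label{hilb}
Q_ux\cdot y=\frac1\pi\,\mathrm{p.v.}\!\int_{\R/\pi\mathbb Z}\cot(u-t)\ip{x(t)}{y(t)}\,dt+c\,\ip{x(u)}{y(u)} .
\end{equation}
The kernel is that of the periodic Hilbert transform. The \emph{Hilbert hypersurface} in $W_1$ is
\begin{itemize}
\item[(D)] $2v+Q_ux\cdot x=0$, $x(u)\ne0$.
\end{itemize}
\end{Example}

In Riemannian signature, Sulanke \cite{Su} classified the M\"obius homogeneous surfaces of $\mathbb S^3$, and Li, Ma, Wang and Wang \cite{LMWW} classified the M\"obius homogeneous hypersurfaces in all dimensions. In Lorentzian signature, Ji and Li \cite{JL} treated spacelike surfaces, and Lin, L\"u and Wang \cite{LLW} treated spacelike hypersurfaces with $n=3$. Hassani and Ahmadi \cite{HA} classified the conformal actions of cohomogeneity one on $\mathbb Q^3_1$. Li and Nie \cite{LN} determined the spacelike Dupin hypersurfaces with constant M\"obius curvatures, among which are the spacelike members of (A1). To our knowledge, all earlier Lorentzian classifications restrict either the dimension or the principal curvatures. The following theorem needs neither restriction.

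\begin{Theorem}\label{main}
Let $n\ge2$. A nondegenerate conformally homogeneous hypersurface of $\Q$ is locally conformally equivalent to one of the following:\\
(1) a totally umbilical hypersurface;\\
(2) one of the algebraic hypersurfaces \textup{(A1)--(A4)};\\
(3) one of the hypersurfaces \textup{(B1)--(B4)} of Minkowski space;\\
(4) a moving cylinder \textup{(C1)} or \textup{(C2)};\\
(5) a Hilbert hypersurface \textup{(D)}.\\
Conversely, the components of the hypersurfaces in (2)--(5) are nondegenerate and conformally homogeneous.
\end{Theorem}

The families overlap for special values of the data. Lightlike hypersurfaces are not considered in this paper. The two causal types behave quite differently.

\begin{Corollary}\label{space}
A spacelike conformally homogeneous hypersurface has at most three distinct principal curvatures. Unless it is totally umbilical, it is locally conformally equivalent to a product $\mathbb H^p\times\mathbb H^q\times\mathbb S^{n-p-q}$ of type \textup{(A1)}, to \textup{(B2)} with $(\varphi/u)'>0$, or to \textup{(B3)} with $\xi<0$ and $c^2<8/9$.
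\end{Corollary}

\begin{Corollary}\label{time}
For every $n$ there are timelike conformally homogeneous hypersurfaces of $\Q$ with at least $n-2$ distinct real principal curvatures.
\end{Corollary}

The proof sorts the symmetry algebras by their invariant subspaces, using the theorems of Di Scala and Olmos \cite{DO} and of Di Scala and Leistner \cite{DL}. A reduction of this kind, based on \cite{DO}, appears in the Riemannian classification \cite{LMWW}. The main difficulty has no Riemannian counterpart: the algebra may preserve a totally null plane. Its intersection with a Heisenberg algebra then defines a pencil of linear maps. We put this pencil in Kronecker normal form by splitting a vector bundle on the projective line, and this produces Examples \ref{exC} and \ref{exD}.

Section 2 verifies the examples, and Section 3 computes principal curvatures. Section 4 deduces Theorem \ref{main} from a Reduction Theorem and a Null Plane Theorem. These are proved in Sections 5 and 6.

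\section{Examples of conformally homogeneous hypersurfaces}

We identify $\so(V)$ with the algebra of conformal vector fields. Choose null vectors $o,\infty$ with $\ip o\infty=1$. Then $\R^{n+1}_1=\{o,\infty\}^\perp$ embeds in $\Q$ by $X\mapsto[o+X-\frac12\ip XX\infty]$, and the stabilizer of $[\infty]$ is the algebra of similarities.

Let $\R^{n+1}_1=F_1\oplus F_2\oplus F_3$ be an orthogonal sum with $F_1$ of index one. Taking $V_1=F_1$ and $V_2=F_2$, we see that
\begin{equation}\label{cone}
\{w+e+e':\ \ip ww=c|e|^2,\ e\ne0\},\qquad c\ne0,-1,
\end{equation}
is an open part of a hypersurface (A1). For $c=0,-1$, the smooth part of this set is degenerate or lies in a hyperplane.

On $W_\kappa$, let $\J$ be the space of solutions $a:\R\to\R^m$ of $a''+\kappa a=0$. It carries the symplectic form $\omega(a,b)=a'\cdot b-a\cdot b'$. Direct differentiation shows that the following fields are conformal:
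\begin{gather*}
Z=\partial_v,\qquad T_a=a(u)\cdot\partial_x-(a'(u)\cdot x)\partial_v\quad(a\in\J),\\
D=x\cdot\partial_x+2v\partial_v,\qquad R_K=Kx\cdot\partial_x\quad(K\in\so(m)),\\
L_f=f(u)\partial_u+\tfrac12f'(u)\,x\cdot\partial_x-\tfrac14f''(u)|x|^2\partial_v\quad(f'''+4\kappa f'=0).
\end{gather*}
They span a Lie algebra $\p=(\mathfrak{sl}_2(\R)\oplus\R\oplus\so(m))\ltimes\h$, where $\h$ is spanned by $Z$ and the $T_a$. We write its elements as
\[
X=L_f+\delta D+R_K+T_b+cZ .
\]
We call $L_f+\delta D+R_K$ the \emph{linear part} of $X$, and put $\pi(X)=f\partial_u$. We have
\begin{equation}\label{br}
\begin{gathered}
{}[T_a,T_b]=\omega(a,b)Z,\qquad [X,Z]=-2\delta Z,\\
[L_f+\delta D+R_K,\,T_a]=T_{fa'-f'a/2-\delta a-Ka}.
\end{gathered}
\end{equation}
In $W_0$, the hyperplanes $u=\mathrm{const}$ are the light cones of the points of the totally null plane $P=\mathrm{span}(\infty,\partial_v)$. Since $\p$ permutes them, it preserves $P$. By a dimension count it is the full stabilizer of $P$. The map $\pi$ is its action on the projective line of $P$.

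The spaces $W_\kappa$ are related by a classical substitution. Let $(\bar u,\bar v,\bar x)$ be the coordinates of $W_0$, and let $f(\bar u)$ be a polynomial of degree at most two. Where $f>0$, put
\begin{equation}\label{change}
du=d\bar u/f,\qquad x=\bar x/\sqrt f,\qquad v=\bar v+\tfrac14f'|x|^2 .
\end{equation}
Then $g_0=fg_\kappa$ with $\kappa=ff''/2-f'^2/4$. The substitution preserves the foliation $u=\mathrm{const}$, so it carries $\p$ to $\p$. For $f=2\bar u$ we get $\kappa=-1$ and
\begin{equation}\label{minus}
\bar u=e^{2u},\qquad\bar x=\sqrt{2\bar u}\,x,\qquad\bar v=v-\tfrac12|x|^2 .
\end{equation}

\begin{Proposition}\label{pA}
The hypersurfaces of Example \ref{exA} are homogeneous. The hypersurface \textup{(A1)} is spacelike if two of the $c_i$ are negative. All the others are timelike.
\end{Proposition}

\begin{proof}
The tangent space of $\Q$ at $[y]$ is conformal to $y^\perp/\R y$. On (A1) the algebra $\bigoplus\so(V_i)$ is transitive. The normal line is $(B\cap y^\perp)/\R y$, where $B=\mathrm{span}(y_1,y_2,y_3)$. It is timelike if $B$ has index two, and spacelike if $B$ has index one. The assertions for (A2) are immediate.

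For (A3), multiply $z$ by a phase so that $z=a+ib$ with $a\perp b$ and $a$ timelike. The condition $c>1$ says that $b$ is nonzero, hence spacelike. By Witt's theorem $\mathrm U(1)\times\mathrm O(p,1)\times\mathrm O(E)$ is transitive. The normal line is obtained as above from $B=\mathrm{span}(a,ib,y_E)$, which has index one.

On (A4) we have $\tr S^2<0$. So $S$ has one real and two non-real eigenvalues, and commutes with no nonzero skew endomorphism. Its $\so(2,1)$-orbit is therefore three-dimensional and open in a level set of $(\tr S^2,\tr S^3)$. Hence $\so(2,1)\oplus\so(E)$ is transitive. Here $B$ is spanned by $y_E$ and the traceless part of $\R[S]\cong\R\oplus\mathbb C$, and again has index one.
\end{proof}

\begin{Proposition}\label{pB}
The hypersurfaces of Examples \ref{exB} and \ref{exC} are homogeneous. The spacelike ones are \textup{(B2)} with $(\varphi/u)'>0$, and \textup{(B3)} with $\xi<0$ and $c^2<8/9$. All the others are timelike.
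\end{Proposition}

\begin{proof}
The case (B1) is clear. In the other cases, the symmetries listed below are to be combined with the translations in those coordinates $x_i$ that do not occur in the equation.

The hypersurface (B2) is preserved by $T_{ue_1},\dots,T_{ue_p}$. It is also preserved by the maps
\[
(u,v,x)\mapsto(\lambda u,\lambda^{c-1}v,\lambda^{c/2}x),\quad\text{respectively}\quad(\lambda u,\ v\pm\tfrac12\log\lambda,\ \lambda^{1/2}x).
\]
The gradient of its equation has squared length $4(\varphi-u\varphi')$.

The field $\partial_u+T_{ue_1}$ annihilates $\xi$ and $\eta$. The similarity $(\lambda u,\lambda^3v,\lambda^2x)$ multiplies them by $\lambda^2$ and $\lambda^3$. This proves that (B3) is homogeneous. The gradient of its equation has squared length $2\xi+\frac94c^2|\xi|$. For (B4), use in addition $Z$ and the rotations of $(x_2,\dots,x_p)$.

For Example \ref{exC} with $\kappa=1$ and $q\in\T_{d-1}\otimes E_d$, define $a_q\in\J$ by
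\begin{equation}\label{aq}
a_q(u)(t)=\sin(t-u)\,q(t).
\end{equation}
The fields $T_{a_q}$ annihilate $x(u)$, and the vectors $a_q(u)$ span $\{x\in\mathcal P:x(u)=0\}$. The algebra $\mathfrak l$ acts through fields $\lambda D+R_K$. For $K_0=\Omega-d/dt$, the derivative of $x(u)$ along $X_0=\partial_u+\delta D+R_{K_0}$ is $Ax(u)$. Together with $Z$, these fields are transitive on (C1).

For (C2), replace $X_0$ by $X_0+T_b$. Here we choose $\delta=0$ and $b(u)(u)=1\in\T_{d+1}$ in the first case, and $\delta=1$ and $b(u)(u)=e^u$ in the second.

Finally, (B4), (C1) and (C2) are tangent to the null field $Z$, and $u$ has no critical point on them. So they are timelike.
\end{proof}

\begin{Proposition}\label{pD}
The Hilbert hypersurfaces are homogeneous and timelike.
\end{Proposition}

\begin{proof}
By \eqref{hilb} and \eqref{aq},
\begin{equation}\label{Qa}
Q_ua_q(u)=a_q'(u),\qquad Q_u=e^{uK_0}Q_0e^{-uK_0},\quad\text{where }K_0=-d/dt .
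\end{equation}
Hence the fields $T_{a_q}$, $D$, $\partial_u+R_{K_0}$ and $R_K$, $K\in\so(E)$, are tangent to (D). They span its tangent spaces, because $x(u)\ne0$.

Put $G=Q_u'+Q_u^2+1$. Differentiating \eqref{Qa} gives $Ga_q(u)=0$. Since $G$ is symmetric and commutes with $\mathrm O(E)$, it follows that
\begin{equation}\label{G}
Gx\cdot y=\rho\,\ip{x(u)}{y(u)}
\end{equation}
for some $\rho\in\R$. As $\tr Q_u'=0$, we have $\tr G>0$, so $\rho>0$. The gradient of $\Phi=v+\frac12Q_ux\cdot x$ has squared length $Gx\cdot x>0$.
\end{proof}

\section{Principal curvatures of the examples}

A conformal change of metric replaces the shape operator by a positive multiple of itself plus a scalar. So the number of distinct real principal curvatures is a conformal invariant.

\begin{Proposition}\label{three}
The hypersurfaces \textup{(A1)}, \textup{(B2)} and \textup{(B3)} have at most three distinct principal curvatures.
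\end{Proposition}

\begin{proof}
The hypersurface (A1) has a unit normal $\sum\lambda_iy_i$ with constant $\lambda_i$. So its shape operator is scalar on each of the three factors. At a point of (B2) with $x=0$, the shape operator commutes with $\mathrm O(p)\times\mathrm O(m-p)$. The hypersurface (B3) is a cylinder over a surface.
\end{proof}

\begin{Proposition}\label{many}
A Hilbert hypersurface with $\dim E=1$ has at least $n-2$ distinct real principal curvatures.
\end{Proposition}

\begin{proof}
Write $Q=Q_u$. The tangent space is spanned by
\[
\hat y=y\cdot\partial_x-(Qx\cdot y)\partial_v\quad(y\in\R^m),\qquad
Y=\partial_u+Qx\cdot\partial_x-\bigl(|Qx|^2+\tfrac12Q'x\cdot x\bigr)\partial_v .
\]
The nonzero Christoffel symbols of $g_1$ are $\Gamma^i_{uu}=x_i$ and $\Gamma^v_{ui}=\Gamma^v_{iu}=-x_i$. The second fundamental form is a nonzero multiple of $\sigma=\mathrm{Hess}\,\Phi$, and
\begin{gather*}
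g_1(\hat y,\hat y)=|y|^2,\qquad g_1(Y,\hat y)=0,\qquad g_1(Y,Y)=-Gx\cdot x,\\
\sigma(\hat y,\hat y)=Qy\cdot y,\qquad\sigma(Y,\hat y)=Gx\cdot y .
\end{gather*}
If $y(u)=0$, then $(Qy)(t)=\cot(u-t)\,y(t)$, so $y$ is not an eigenvector of $Q$. Hence $Q$ has simple eigenvalues $q_1<\dots<q_m$. By \eqref{G}, its unit eigenvectors $y_j$ satisfy $Gx\cdot y_j\ne0$. Now
\[
\frac{\det(\sigma-\lambda g_1)}{\det(Q-\lambda)}=\sigma(Y,Y)+\lambda\,Gx\cdot x-\sum_{j=1}^m\frac{(Gx\cdot y_j)^2}{q_j-\lambda}.
\]
The right side changes sign in each of the $m-1=n-2$ intervals $(q_j,q_{j+1})$.
\end{proof}

\section{The proof of the main theorem}

From now on $M$ is nondegenerate and conformally homogeneous, and $\g$ is the algebra of \emph{all} conformal vector fields tangent to $M$. We use this maximality often. Since $M$ is analytic, $\g$ does not change when $M$ is shrunk, or enlarged to the whole orbit.

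\begin{Theorem}[Reduction Theorem]\label{red}
Either $M$ is locally conformally equivalent to a hypersurface of Theorem \ref{main}, or after conjugation $\g\subset\p$ on $W_0$ and the following holds:
\begin{itemize}
\item[$(*)$] If $\dim\pi(\g)=2$, then $\g$ consists of similarities, and every translation in $\g$ is orthogonal to $\partial_v$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Null Plane Theorem]\label{null}
If $\g\subset\p$ satisfies $(*)$, then $M$ is locally conformally equivalent to a hypersurface of Theorem \ref{main}.
\end{Theorem}

These two theorems give the classification in Theorem \ref{main}, and Propositions \ref{pA}--\ref{pD} give the converse. The same propositions single out the spacelike members of the list, so Corollary \ref{space} follows from Proposition \ref{three}. Corollary \ref{time} is Proposition \ref{many} with $d=n-2$. It remains to prove the two theorems.

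\section{Invariant subspaces and three cases}

We need two classifications of irreducible subalgebras.

\begin{Theorem}[\cite{DO}]\label{do}
A subalgebra of $\so(p,1)$ acting irreducibly on $\R^{p+1}_1$ equals $\so(p,1)$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1]{DL}}]\label{dl}
A subalgebra of $\so(q,2)$, $q\ge1$, acting irreducibly on $\R^{q+2}_2$ is conjugate to one of the following: $\so(q,2)$; for $q=2p$, $\mathfrak u(p,1)$ or $\mathfrak{su}(p,1)$; for $q=2p\ge4$, $\mathfrak u(1)\oplus\so(p,1)$; for $q=3$, $\so(2,1)$ in its five-dimensional irreducible representation.
\end{Theorem}

We also use two standard facts. A Euclidean hypersurface with constant principal curvatures is an open part of a hyperplane, a sphere or a round cylinder \cite{Se}. If a subalgebra of $\so(j+1)$ is transitive on $\mathbb S^j$, $j\ge2$, then so is its derived algebra.

\begin{Lemma}\label{euclid}
Let an algebra of Euclidean similarities be transitive on a hypersurface $N$. After a translation, $N$ is an open part of $N_0\times\R^l$ for a linear orbit $N_0$. A linear orbit is a point of a line, a sphere, a logarithmic spiral, or a cone over an isometrically homogeneous hypersurface of the unit sphere.
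\end{Lemma}

\begin{proof}
The translations tangent to $N$ form an invariant subspace. After splitting it off, we may assume that there are none. The algebra then embeds in $\R\oplus\so(E)$ by taking linear parts, so it is reductive. If it consists of isometries, $N$ is a sphere or a point. Otherwise it has a central element with invertible linear part $\delta+K$, $\delta\ne0$. The unique zero of this element is fixed by the whole algebra.

Now let $N_0\neq\{0\}$ be a linear orbit of a group that is not isometric, and put $k=\dim E\ge2$. The radial projection of $N_0$ is an orbit in the unit sphere. If it has dimension $k-2$, then $N_0$ is the cone over it. If it has dimension $k-1$ and $k\ge3$, the derived algebra is transitive on spheres, and $N_0$ would be open. In the remaining case $k=2$ and $N_0$ is a spiral.
\end{proof}

\begin{Lemma}\label{split}
Let $F=F_1\oplus F_2$ be an orthogonal sum. Assume that $F_2$ is Euclidean, and that $F_1$ is either a non-null line or Lorentzian of dimension at least three. Let $\mathfrak a$ be an algebra of similarities whose linear parts preserve the sum and project onto $\so(F_1)$. Suppose that $\mathfrak a$ is transitive on a hypersurface $N$, and that no nonzero translation is tangent to $N$. Then, after a translation, the points $w+e$ of $N$ satisfy one of the following:\\
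(i) $F_2=0$ and $\ip ww$ is constant;\\
(ii) $e\ne0$ and $\ip ww=c|e|^2$ for a constant $c$.
\end{Lemma}

\begin{proof}
The algebra $\mathfrak a$ embeds in $\so(F_1)\oplus\R\oplus\so(F_2)$. Since $\so(F_1)$ is zero or noncompact simple, Levi's theorem gives $\mathfrak a=\so(F_1)\oplus\mathfrak c$ with $\mathfrak c\subset\R\oplus\so(F_2)$.

Suppose that $\mathfrak a$ is not isometric. As in Lemma \ref{euclid} it has a fixed point, which we take as the origin. If $F_2=0$, then $\ip ww=0$ on $N$, because $N$ is not open. If $F_2\ne0$, then $e\ne0$ on $N$, since otherwise $N$ would be open in $F_1$. The function $\ip ww/|e|^2$ is invariant, and (ii) follows.

Suppose that $\mathfrak a$ is isometric. If $\dim F_1\ge3$, take a fixed point of $\so(F_1)$ as the origin. Then $\mathfrak c$ preserves the fixed set $F_2$, so $\ip ww$ is constant on $N$. The absence of translations forces $F_2=0$. If $\dim F_1=1$, we may give $F_1$ a positive metric, so $N$ is a sphere or a point. Its normal makes a constant angle with $F_1$, and again $F_2=0$.
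\end{proof}

To prove Theorem \ref{red}, we may assume that $M$ is not totally umbilical. A totally null subspace of $V$ has dimension at most two, so there are three cases.

\subsection{Case 1: $\g$ preserves no nonzero totally null subspace}

Every invariant subspace is nondegenerate, so $V$ is an orthogonal sum of irreducible subspaces. Let $E$, possibly zero, be the sum of the positive definite summands. Fix $[y]\in M$. The component of $y$ in each summand is nonzero, because otherwise $M$ would lie in a hyperplane section and be totally umbilical.

Suppose first that $V=V_1\oplus V_2\oplus E$, with $V_1,V_2$ irreducible of index one. The vector $y_i$ is orthogonal to $\g y$. If it were null, it would define a null normal of $M$. So $y_1$ and $y_2$ are not null. If $E\ne0$, the ratios $\ip{y_i}{y_i}/|y_E|^2$ are invariant, and $M$ is of type (A1).

The case $E=0$ does not occur. Indeed, by Theorem \ref{do}, $\g$ projects onto each $\so(V_i)$, and these algebras are simple or zero. Since the orbit is not open, $\g\ne\so(V_1)\oplus\so(V_2)$. So $\g$ is the graph of an isomorphism, which is induced by an isometry $V_1\cong V_2$. Thus $V=V_1\otimes\R^2$, and rotating $\R^2$ gives a circle of invariant splittings. As $\ip{y_1}{y_1}=-\ip{y_2}{y_2}$, one of these splittings makes $y_1$ null, which we have excluded.

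Suppose next that $V=V_0\oplus E$, with $V_0$ irreducible of index two. If $\dim V_0=2$, then $\g$ acts isometrically on $\mathbb S^1\times\mathbb S^n$ and commutes with the rotations of $\mathbb S^1$. If these are tangent to $M$, we obtain (A2). Otherwise $\g$ is transitive on $\mathbb S^n$, and hence so is $[\g,\g]$. Then $M$ lies in a slice $\{t\}\times\mathbb S^n$ and is totally umbilical.

Let $\dim V_0\ge3$. The image $\g_0$ of $\g$ in $\so(V_0)$ is given by Theorem \ref{dl}. Its derived algebra has no compact ideal, so it is contained in $\g$. There are three possibilities.

(a) $\g$ contains $\so(V_0)$ or $\mathfrak{su}(p,1)$. If $E=0$, this algebra is transitive on $\Q$, which is impossible. If $E\neq0$, it is transitive on $\{\ip{y_0}{y_0}=-1\}$, and $M$ is of type (A2).

(b) $\g_0=\mathfrak u(1)\oplus\so(p,1)$, $p\ge2$. Up to a phase, $y_0=a+ib$ with $a\perp b$. Suppose that $E=0$. If $a$ is not null, the orbit is open. Otherwise $a$ and $b$ are proportional null vectors, and the orbit has dimension at most $p<n$. So $E\ne0$, and we may take $a$ timelike. If $b=0$, the orbit has dimension at most $p+\dim E<n$. Hence the invariant $|-z_0^2+\dots+z_p^2|/|y_E|^2$ equals $1+2\ip bb/|y_E|^2>1$, and $M$ is of type (A3).

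(c) $\g_0=\so(2,1)$. Write $y_0=S$ as in (A4). If $E\ne0$, then $\tr S^3/|y_E|^3$ is invariant, and $M$ is of type (A4). If $E=0$, then $n=2$ and $\tr S^2=0$. The orbit is open if $\tr S^3\ne0$, and is a curve if $S^2=0$. In the remaining case $S$ is nilpotent and $S^2$ is a null normal. So $E=0$ does not occur.

\subsection{Case 2: $\g$ preserves a null line}

Take this line to be $[\infty]$. Since $M$ is nondegenerate, it does not lie in the light cone of $[\infty]$. So $M\subset\R^{n+1}_1$, and $\g$ consists of similarities. The space $\mathfrak t$ of translations in $\g$ is invariant under the linear parts.

If $\mathfrak t$ contains a timelike vector, then $M=\mathfrak t\times N$ locally, and Lemma \ref{euclid} gives (B1).

Suppose that the linear parts preserve a null line orthogonal to $\mathfrak t$. This holds in particular when $\mathfrak t$ is degenerate. Choose coordinates in which this line is $\R\partial_v$. Then $\g\subset\p$, and $(*)$ holds.

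Otherwise $\mathfrak t$ is spacelike, and all invariant subspaces of $\mathfrak t^\perp$ are nondegenerate. So $\mathfrak t^\perp=F_1\oplus F_2$ with $F_1$ irreducible of index one, and $\dim F_1\neq2$. Locally $M=N\times\mathfrak t$. By Theorem \ref{do}, Lemma \ref{split} applies to $N$. Alternative (i) gives a hyperplane, or (B2) with $c=0$. Alternative (ii) gives \eqref{cone}, hence (A1).

\subsection{Case 3: $\g$ preserves a totally null plane but no null line}

After conjugation $\g\subset\p$. A two-dimensional subalgebra of $\mathfrak{sl}(P)$ preserves a line of $P$. Hence $\dim\pi(\g)\ne2$, and $(*)$ holds. This proves Theorem \ref{red}.

\section{Proof of the Null Plane Theorem}

The hypersurfaces $u=\mathrm{const}$ are degenerate. So $u$ has no critical point on $M$, and $\pi(\g)\ne0$. We call the level sets of $u$ in $M$ its \emph{slices}. By \eqref{br}, $Z$ is tangent to $M$ everywhere or nowhere. Put $\n=\g\cap\h$. There are two types.

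\medskip
\noindent\textbf{Type I: $Z\in\g$.} Then $\n=\R Z\oplus\{T_a:a\in\Lambda\}$ for a subspace $\Lambda\subset\J$. Write $\Lambda(u)=\{a(u):a\in\Lambda\}$. If $b\in\J$ and $b(u)\in\Lambda(u)$, then along that slice $T_b$ is a pointwise combination of fields in $\n$. By maximality,
\begin{equation}\label{sat}
b\in\J,\ \ b(u)\in\Lambda(u)\text{ for all }u\quad\Longrightarrow\quad b\in\Lambda .
\end{equation}

\noindent\textbf{Type II: $Z\notin\g$.} Then $\n=\{T_a+c(a)Z:a\in\Lambda\}$, where $\Lambda$ is $\omega$-isotropic. Conjugating by a suitable $\exp T_b$, we make $c(a)=0$. The slices are locally graphs over open subsets of $\R^m$. The evaluation $\Lambda\to\Lambda(u)$ is injective on each slice. Indeed, if $a(u)=0$, then $T_a=-(a'(u)\cdot x)Z$ there, which forces $a'(u)=0$.

\medskip
In both types, $\g/\n$ is identified with the algebra of linear parts, and these normalize $\n$. So the $\h$-part $T_b+cZ$ of an element of $\g$ also normalizes $\n$. In Type II this means that $b$ lies in the $\omega$-orthogonal space $\Lambda^\omega$.

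\subsection{The cases $\dim\pi(\g)\ge2$}

\begin{Lemma}\label{dim3}
If $\dim\pi(\g)=3$, then $M$ is of type \textup{(B1)}.
\end{Lemma}

\begin{proof}
By the Levi--Malcev theorem we may assume that $\g$ contains all $L_f$. Here we use that $\mathfrak{sl}_2(\R)$ has no nonzero homomorphism to $\so(m)$. On $W_0$ we have
\[
L_{u^2}-2uL_u+u^2L_1=-\tfrac12|x|^2Z .
\]
So $Z$ is tangent to $M$ if $x\not\equiv0$ on $M$. If $x\equiv0$, then $m=1$ and $Z$ is tangent as well. Since also $L_1=\partial_u\in\g$, we have $M=\R^2_1\times N$ locally. The stabilizer of a slice acts on $N$ transitively by similarities, and Lemma \ref{euclid} applies.
\end{proof}

\begin{Lemma}\label{dim2}
If $\dim\pi(\g)=2$, then $M$ is of type \textup{(B3)} or \textup{(B4)}.
\end{Lemma}

\begin{proof}
By $(*)$, $\pi(\g)$ is spanned by $\partial_u$ and $u\partial_u$. Take an element of $\g/\n$ with $f=u$. Its adjoint action has the eigenvalue $-1$ on $L_1$, and imaginary eigenvalues on $\R L_u\oplus\R D\oplus\so(m)$. Hence $L_1\in\g/\n$. So $\g$ contains a field
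\[
Y=\partial_u+T_{b_0+ub_1}+cZ .
\]
Thus $\Lambda$ is closed under differentiation, and $U=\Lambda(u)$ does not depend on $u$. All rotation parts of $\g$ preserve $U$. In Type I, by \eqref{sat}, $\Lambda$ consists of all $U$-valued elements of $\J$. In Type II, $0=\omega(a,a')=|a'|^2$ shows that $\Lambda$ consists of the constant ones, and $b\in\Lambda^\omega$ means $b'\perp U$.

In both types we may subtract an element of $\n$ from $Y$, so that $b_0,b_1\perp U$. By $(*)$, $b_1\ne0$. Conjugation by the flow of $T_{ub_0}$ removes $b_0$, and then the flow of $T_{b_1}$ removes $c$. After a rotation and a scaling,
\[
Y=\partial_u+T_{ue_1},\qquad \R^m=\R e_1\oplus U'\oplus U .
\]
The functions $\xi,x_2,\dots,x_m,\eta$ are first integrals of $Y$, and they restrict to $x,v$ on $u=0$. So it suffices to determine the slice $u=0$ of the orbit.

The stabilizer $\g'$ of this slice is transitive on it. It consists of fields
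\[
X=\lambda L_u+\delta D+R_K+T_{c_0+uc_1}+cZ,
\]
and $\lambda\ne0$ for some of them. By \eqref{br}, $\n$ contains
\[
[X,Y]+\lambda Y=T_{u((3\lambda/2-\delta)e_1-Ke_1)-c_1}-(c_0\cdot e_1)Z .
\]
Hence $\delta=3\lambda/2$, $Ke_1=0$ and $c_1\in U$. In Type II we also get $c_0\cdot e_1=0$, and $c_1=0$ because $c_1\perp U$. On $u=0$,
\[
X=(2\lambda x+Kx+c_0)\cdot\partial_x+(3\lambda v-c_1\cdot x+c)\partial_v .
\]

In Type I the slice is $\R\partial_v\times N\times U$, with $N\subset\R e_1\oplus U'$. A translation tangent to $N$ would be tangent to $M$ and so would lie in $U$. Lemma \ref{split} with $F_1=\R e_1$ now gives (B4).

In Type II the reductive algebra $\g'/\n$ acts affinely on the variables $(x_1,x_{U'},v)$. A central element with $\lambda\ne0$ has a unique zero. This zero is fixed by $\g'$ and has $x_1=0$. Move it to the origin by a translation, which commutes with $Y$. The projection of the slice to $\R e_1\oplus U'$ is an open orbit, so $x_1\ne0$ on it. The function $|x_{U'}|/|x_1|$ is invariant, so $U'=0$. Finally $v/|x_1|^{3/2}$ is invariant, which gives (B3).
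\end{proof}

\subsection{Normal forms when $\dim\pi(\g)=1$}

Rescale a generator of $\pi(\g)$ and apply \eqref{change}. We may then work in some $W_\kappa$ with $\pi(\g)=\R\partial_u$. All fields of $\g$ are complete there, and we take $M$ to be the whole orbit.

The ideal $\kk=\g\cap\ker\pi$ is transitive on each slice. The algebra $\g/\n\subset\R\partial_u\oplus\R D\oplus\so(m)$ is reductive. So $\g=\R X_0\oplus\kk$, where
\[
X_0=\partial_u+\delta_0D+R_{K_0}+T_{b_0}+c_0Z
\]
is central modulo $\n$. Let $H\subset\mathrm{SO}(m)$ be the closure of the group generated by the rotation parts of $\kk$, and let $F\subset\R^m$ be its fixed space. The group $H$ commutes with $K_0$. The space $\Lambda$ is invariant under $H$ and under $a\mapsto a'-K_0a$. In particular $\Lambda(u)=e^{uK_0}\Lambda(0)$ has constant codimension, which we call $k$.

\begin{Lemma}\label{lin}
After conjugation by an element of $\exp\h$ that normalizes $\n$, the following holds.\\
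(a) If $\delta$ does not vanish on $\kk$, every element of $\g$ is congruent modulo $\n$ to its linear part.\\
(b) If $\delta$ vanishes on $\kk$, every element of $\kk$ is congruent modulo $\n$ to a field $R_K+T_b+cZ$, where $b$ takes values in $F$.
\end{Lemma}

\begin{proof}
Put $\Sigma=\J/\Lambda$ in Type I, and $\Sigma=\Lambda^\omega/\Lambda$ in Type II.

(a) The characters $\pi$ and $\delta$ of $\g/\n$ are independent, so they are independent on its centre. Hence some $\delta D+R_K+T_b+cZ\in\kk$ with $\delta\ne0$ is central modulo $\n$. Its linear part acts invertibly on $\Sigma$ and on $\R Z$. So a conjugation removes first $b$ and then $c$, modulo $\n$. By the same invertibility, an element of $\g$ that commutes with $\delta D+R_K$ modulo $\n$ has its $\h$-part in $\n$.

(b) The class of $b$ is a $1$-cocycle of the reductive algebra $\kk/\n$ with values in the semisimple module $\Sigma$. The first cohomology of each nontrivial irreducible summand vanishes. So a conjugation makes the cocycle take $H$-invariant values. Averaging over $H$ gives $F$-valued representatives.
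\end{proof}

\begin{Lemma}\label{pencil}
There are a Euclidean space $E=\bigoplus E_d$ of dimension $k$, with $E=E_0$ if $\kappa\ne1$, and an orthogonal splitting $\R^m=\mathcal P\oplus\R^r$, $\mathcal P=\bigoplus\T_d\otimes E_d$, with the following properties.\\
(a) $\Lambda(u)=\{x:x(u)=0\}$.\\
(b) $H$ and $K_0$ preserve the splitting. On $\mathcal P$, the group $H$ acts through $\prod\mathrm O(E_d)$, and $K_0=\Omega-d/dt$, where $\Omega\in\bigoplus\so(E_d)$ commutes with $H$.\\
(c) If $\kappa\le0$, then $\Lambda$ is invariant under differentiation and under $K_0$.\\
(d) If $\kappa=1$ and $M$ is of Type II, then $r=0$, and $\Lambda$ is spanned by the elements $a_q$ of \eqref{aq}.
\end{Lemma}

\begin{proof}
Let $\kappa\le0$. Differentiation on $\J$ has real eigenvalues. It commutes with $K_0$, which is semisimple with imaginary eigenvalues. By the real Jordan decomposition, both operators are polynomials in their difference. This proves (c). Thus $\Lambda(u)$ is constant, and we take $E=\mathcal P=\Lambda(0)^\perp$.

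Let $\kappa=1$. On the projective line over $\R$, with homogeneous coordinates $(\cos u,\sin u)$, we have $\T_d=H^0(\mathcal O(d))$. The inclusion $\Lambda\subset\J=\T_1\otimes\R^m$ defines a morphism
\[
\phi:\Lambda\otimes\mathcal O(-1)\longrightarrow\R^m\otimes\mathcal O .
\]
Let $\Gamma\subset\mathrm{SO}(2)\times\mathrm O(m)$ be the closure of the group generated by $H$ and the pairs $(e^{it},e^{tK_0})$. Then $\phi$ is $\Gamma$-equivariant.

Let $\mathcal E$ be the cokernel of $\phi$ modulo torsion. The rank of $\phi$ is the same at all real points, so the fibre of $\mathcal E$ at $u$ is $\R^m/\Lambda(u)$. Torsion sheaves and quotients of $\Lambda\otimes\mathcal O(-1)$ have vanishing $H^1$. Hence $\R^m\to H^0(\mathcal E)$ is onto.

The bundle $\mathcal E$ is globally generated. By Grothendieck's splitting theorem, which holds over any field \cite{HM}, it is a sum of line bundles $\mathcal O(d)$ with $d\ge0$. Its filtration by degree is canonical. Averaging a splitting of this filtration over the compact group $\Gamma$, we obtain an equivariant isomorphism $\mathcal E=\bigoplus\mathcal O(d)\otimes E_d$, where the $E_d$ are orthogonal $\Gamma$-modules.

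Let $\R^r$ be the kernel of $\R^m\to H^0(\mathcal E)=\mathcal P$, and identify its orthogonal complement with $\mathcal P$. This gives (a). Equivariance means that $(e^{tK_0}x)(u)=e^{t\Omega}x(u-t)$ and that $H$ acts on the values. This gives (b).

In Type II, $\phi$ is injective at the real points. So it can fail to be injective only on a finite rotation-invariant set of complex points, that is, at the two circular points. An element of $\Lambda\otimes\mathbb C$ that vanishes at one of them has the form $a=e^{\pm iu}a_0$. Isotropy gives $0=\omega(a,\bar a)=\pm2i|a_0|^2$. Hence
\[
0\to\Lambda\otimes\mathcal O(-1)\to\R^m\otimes\mathcal O\to\mathcal E\to0
\]
is exact. Taking sections gives $r=0$. Twisting by $\mathcal O(1)$ gives $\Lambda=\{a\in\J:a(u)(u)\equiv0\}$, which contains the $a_q$. They span $\Lambda$, because their values span $\Lambda(u)$ and evaluation is injective.
\end{proof}

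\subsection{The classification when $\dim\pi(\g)=1$}

\begin{Proposition}\label{typeI}
In Type I, $M$ is a moving cylinder or the hypersurface $\xi=0$ of \textup{(B4)}.
\end{Proposition}

\begin{proof}
Each slice is the preimage of a hypersurface $N_u\subset\R^m/\Lambda(u)\cong E$. In particular $k\ge1$.

Let $k\ge2$. We claim that, after conjugation, every element of $\g$ is congruent modulo $\n$ to its linear part. By Lemma \ref{lin} we need only consider case (b). Split $E=E^H\oplus E'$, where $E^H$ is the fixed space of $H$; note that $\dim E'\neq1$. The algebra $\kk$ acts on $E'$ by rotations, and on $E^H$ by the translations $b(u)$. So a hypersurface orbit is either the product of $E^H$ with a sphere in $E'$, or else $E'=0$ and the orbit is an affine hyperplane. In both cases all the translations $b(u)$ are tangent to $N_u$, for every $u$.

By maximality all these $T_b$ lie in $\n$. Hence $\kk$ acts trivially on $E^H$. Since $k\ge2$ and $N_u$ is a hypersurface, $E^H=0$. This means that $F\subset\Lambda(u)$ for all $u$. As $X_0$ is central modulo $\n$, the class of $b_0$ in $\J/\Lambda$ is $H$-invariant. So $b_0$ may be taken $F$-valued, and then $b_0\in\Lambda$ by \eqref{sat}. This proves the claim.

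Thus $N_0$ is a linear orbit of the image $\mathfrak l$ of $\kk$. By Lemma \ref{pencil}(b), the derivative of $x(u)$ along $X_0$ is $Ax(u)$, with $A=\delta_0+\Omega$. Hence $M$ is (C1).

Let $k=1$, so that $E=E_d=\R$ and $\Omega=0$. Then $M$ has an equation $x(u)=\beta(u)$. Let $\mathcal S$ be the space of functions $u\mapsto b(u)(u)$, $b\in\J$. It is $\T_{d+1}$ if $\kappa=1$, and the solution space of $s''+\kappa s=0$ otherwise. Tangency of $X_0$ gives $\beta'-\delta_0\beta\in\mathcal S$. The isometries $\exp T_b$ change $\beta$ by an arbitrary element of $\mathcal S$.

If $\delta_0$ is not an eigenvalue of $d/du$ on $\mathcal S$, then $\beta$ is a multiple of $e^{\delta_0u}$ modulo $\mathcal S$, and $M$ is (C1). Otherwise $\beta$ is, modulo $\mathcal S$, a multiple of
\[
u\quad(\kappa=1,\ d\text{ odd}),\qquad u^2\quad(\kappa=0),\qquad\text{or}\qquad ue^{\pm u}\quad(\kappa=-1).
\]
The zero multiple gives (C1). A nonzero multiple is normalized by the flow of $D$ and the isometries $x\mapsto-x$ and $(u,v)\mapsto(-u,-v)$. This gives (C2) or $\xi=0$.
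\end{proof}

\begin{Lemma}\label{dil}
In Type II with $k\ge1$, case (a) of Lemma \ref{lin} holds. Moreover $H$ acts irreducibly on $E$, and $x(u)\neq0$ on $M$.
\end{Lemma}

\begin{proof}
The slices are graphs, so $\kk$ has an open orbit in $\R^m/\Lambda(u)$. Suppose that case (b) holds. Then the distance to the fixed space of $H$ in this quotient is $\kk$-invariant. So $H$ acts trivially on the quotient, and $F^\perp\subset\Lambda(u)$ for all $u$.

Let $K$ be a rotation part of $\kk$, and let $(u,v,x)\in M$. Choose $a\in\Lambda$ such that $a(u)$ is the $F^\perp$-component of $x$. Then $Ka\in\Lambda$, and
\[
2Ka'(u)\cdot x=2Ka'(u)\cdot a(u)=\omega(Ka,a)=0 .
\]
So $R_K=T_{Ka}$ at this point. Hence $R_K$ is tangent to $M$, and $R_K\in\g$. It follows that $\kk$ is spanned by $\n$ and the fields $R_K$. Thus $\kk$ acts trivially on $\R^m/\Lambda(u)$, which contradicts $k\ge1$.

So case (a) holds, and $\kk$ acts linearly on $E$ with an open orbit. This orbit avoids the origin. If $k\ge2$, then $H$ is transitive on the unit sphere.
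\end{proof}

\begin{Proposition}\label{typeIIa}
In Type II with $\kappa\le0$, $M$ is totally umbilical, or locally conformally equivalent to \textup{(A1)}, \textup{(B2)} or \textup{(C1)}.
\end{Proposition}

\begin{proof}
Put $U=\Lambda(u)=E^\perp$. By Lemma \ref{pencil}(c) there is an endomorphism $Q$ of $U$ with $a'=Qa$ for all $a\in\Lambda$. It satisfies $Q^2=-\kappa$, and it is symmetric because $\Lambda$ is isotropic. It commutes with all rotation parts of $\g$. The function
\[
w=2v+Qx_U\cdot x_U
\]
is therefore annihilated by $\n$, by $\partial_u$ and by the rotation parts, while $Dw=2w$.

If $k\ge1$, Lemma \ref{dil} shows that $w/|x_E|^2$ is $\g$-invariant. So $M$ is given by $w=c|x_E|^2$.

If $k=0$, the orbits of $\n$ are the level sets of $(u,w)$, so $M$ is given by $w=h(u)$. Moreover $b_0\in\Lambda^\omega=\Lambda$, and tangency of $X_0$ gives $h'=2\delta_0h+2c_0$. After a translation of $v$, either $h=Ce^{\gamma u}$ with $\gamma\ne0$, or $h=Cu$. Here $C\ne0$, because $M$ is nondegenerate.

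Let $\kappa=-1$, and let $x_+$ be the component of $x$ in the $(+1)$-eigenspace of $Q$. By \eqref{minus},
\[
\bar u\,w=2\bar u\bar v+|\bar x_+|^2+\tfrac12|\bar x_E|^2 .
\]
So $M$ is of the form \eqref{cone} if $k\ge1$. If $k=0$, it is (B2) after a scaling.

Let $\kappa=0$. Then $Q=0$ and $w=2v$. Exchange $u$ and $v$, and change both signs if necessary. If $k=0$, we obtain a hyperplane, or (B2) with $p=0$ and $\varphi=\pm u\log u$. If $k\ge1$, then $c\neq0$, and we obtain $|x_E|^2=Cu$ with $C>0$. By \eqref{minus} this is the hypersurface $|x_E|=\mathrm{const}$ of $W_{-1}$, which is of type (C1).
\end{proof}

\begin{Proposition}\label{typeIIb}
In Type II with $\kappa=1$, $M$ is a Hilbert hypersurface.
\end{Proposition}

\begin{proof}
By Lemma \ref{pencil}(d) we have $\R^m=\mathcal P$, so $k\ge1$. By Lemma \ref{dil}, $E$ is irreducible under $H$. Hence $\R^m=\T_d\otimes E$ for a single $d$.

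We first determine the inner product. The equation $\omega(a_p,a_q)=0$, evaluated at $u=0$, reads
\[
(p\sin t)\cdot(q\cos t)=(p\cos t)\cdot(q\sin t),\qquad p,q\in\T_{d-1}\otimes E .
\]
Put $s_i=\sin^it\,\cos^{d-i}t$. It follows that $(s_ie)\cdot(s_je')=B_{i+j}(e,e')$ for bilinear forms $B_0,\dots,B_{2d}$ on $E$. These forms are symmetric and $H$-invariant, so they are multiples of $\ip e{e'}$. Thus
\[
x\cdot y=\mu\bigl(\ip{x(t)}{y(t)}\bigr)
\]
for a linear form $\mu$ on $\T_{2d}$. Since $K_0=\Omega-d/dt$ is skew, $\mu$ vanishes on derivatives. So $\mu$ is a positive multiple of the mean value. After rescaling the metric of $E$, the inner product is that of Example \ref{exD}.

Let $Q_u$ be given by \eqref{hilb} with $c=0$, and put $w=2v+Q_ux\cdot x$. By \eqref{Qa} and Lemma \ref{pencil}, the functions $w$ and $|x(u)|^2$ are annihilated by $\n$, by $\partial_u+R_{K_0}$ and by the rotation parts of $\kk$. The field $D$ multiplies both by two. By Lemma \ref{dil}, $w/|x(u)|^2$ is therefore constant on $M$. This is the equation (D).
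\end{proof}

Lemmas \ref{dim3} and \ref{dim2} and Propositions \ref{typeI}--\ref{typeIIb} cover all cases. This proves Theorem \ref{null}, and with it Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{DL} A. J. Di Scala, T. Leistner, {\sl Connected subgroups of $SO(2,n)$ acting irreducibly on $\R^{2,n}$}, Israel J. Math., 182 (2011), 103--121; arXiv:0806.2586.
\bibitem{DO} A. J. Di Scala, C. Olmos, {\sl The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z., 237 (2001), 199--209.
\bibitem{HA} M. Hassani, P. Ahmadi, {\sl Cohomogeneity one actions on the three-dimensional Einstein universe}, arXiv:1810.00575.
\bibitem{HM} M. Hazewinkel, C. F. Martin, {\sl A short elementary proof of Grothendieck's theorem on algebraic vectorbundles over the projective line}, J. Pure Appl. Algebra, 25 (1982), 207--211.
\bibitem{HL} W. Y. Hsiang, H. B. Lawson, Jr., {\sl Minimal submanifolds of low cohomogeneity}, J. Diff. Geom., 5 (1971), 1--38.
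\bibitem{JL} X. Ji, T. Z. Li, {\sl Conformal homogeneous spacelike surfaces in 3-dimensional Lorentz space forms}, Differential Geom. Appl., 73 (2020), 101667.
\bibitem{LMWW} T. Z. Li, X. Ma, C. P. Wang, P. Wang, {\sl M\"obius homogeneous hypersurfaces in $\mathbb S^{n+1}$}, arXiv preprint, 2022.
\bibitem{LN} T. Z. Li, C. X. Nie, {\sl Dupin hypersurfaces in Lorentzian space forms}, arXiv:1511.07621.
\bibitem{LLW} Y. B. Lin, Y. L\"u, C. P. Wang, {\sl Spacelike M\"obius hypersurfaces in four dimensional Lorentzian space form}, Acta Math. Sin. (Engl. Ser.), 35 (2019).
\bibitem{Se} B. Segre, {\sl Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni}, Atti Accad. Naz. Lincei Rend., 27 (1938), 203--207.
\bibitem{Su} R. Sulanke, {\sl M\"obius geometry V: Homogeneous surfaces in the M\"obius space $S^3$}, Topics in Differential Geometry (Debrecen, 1984), 1141--1154.
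\end{thebibliography}
\end{document}
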